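\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\pr}{\mathbb{P}}

\title{A short proof of the dimension formula for overlapping self-affine sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Shmerkin's almost everywhere formula for the dimension of the overlapping Przytycki--Urba\'nski sets. An induction on the multiplicity of approximate zeros of a random power series replaces both the transversality condition and Solomyak's theorem on Bernoulli convolutions. The proof applies to every digit set. A refinement gives an $L^2$ density for almost every parameter in the whole supercritical region.
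\end{abstract}

\section{Introduction}

A self-affine set is a nonempty compact set which is the union of finitely many contracted affine copies of itself. Falconer \cite{falconer} found an upper bound for its dimension that depends only on the linear parts of the maps. If these have norm less than $1/2$, the bound is attained for almost all translations \cite{falconer,measdim}. For larger norms this can fail, already in the following family.

Let $D=\{d_1,\ldots,d_m\}$ be a set of $m\ge2$ real digits. For $\gamma,\lambda\in(0,1)$, let $K_{\gamma,\lambda}$ be the attractor of the maps
\[
(u,v)\mapsto(\gamma u+d_i,\lambda v+d_i),\qquad 1\le i\le m.
\]
Let $X(z)=\sum_{i\ge0}\omega_iz^i$, where the $\omega_i$ are independent and uniform on $D$. The law $\mu_{\gamma,\lambda}$ of $(X(\gamma),X(\lambda))$ is supported on $K_{\gamma,\lambda}$, and the law $\nu_\lambda$ of $X(\lambda)$ is a Bernoulli convolution.

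Przytycki and Urba\'nski \cite{prurb} considered the digits $\{-1,1\}$, with $\lambda>1/2$, in the absence of overlaps. They showed that the Hausdorff dimension equals Falconer's bound if $\nu_\lambda$ is absolutely continuous, and is smaller if $1/\lambda$ is a Pisot number. By Solomyak's theorem \cite{solomyak}, the first case occurs for almost every $\lambda$. Shmerkin \cite{shmerkin} proved that the formula remains true for almost all parameters when overlaps are allowed. Our purpose is to give a simpler proof of his theorem, in the following form.

\begin{theorem}\label{th:main}
For almost every $(\gamma,\lambda)$ with $0<\gamma<\lambda<1$ and $\gamma\lambda<1/m<\lambda$,
\[
\dim_H(K_{\gamma,\lambda})=\dim_B(K_{\gamma,\lambda})=1+\frac{\log(m\lambda)}{\log(1/\gamma)}.
\]
\end{theorem}

The case $D=\{-1,1\}$ contains \cite[Theorem 1]{shmerkin}. The statement also contains the more general Theorem 6 and Corollary 7 of that paper, without their hypotheses on the digits.

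When $\gamma\lambda>1/m$, the same method gives absolute continuity.

\begin{theorem}\label{th:ac}
For almost every $(\gamma,\lambda)\in(0,1)^2$ the following hold.
\begin{enumerate}
\item If $\gamma\lambda>1/m$, then $\mu_{\gamma,\lambda}$ has a density in $L^2$, so $K_{\gamma,\lambda}$ has positive area.
\item If $\gamma\lambda>1/\sqrt m$, then $\mu_{\gamma,\lambda}$ has a continuous density, so $K_{\gamma,\lambda}$ has interior points.
\end{enumerate}
\end{theorem}

For two digits, \cite[Theorem 2]{shmerkin} gives this in part of the region. Rapaport \cite[Section 1.2]{rapaport1} suggested that absolute continuity in the whole region could be deduced from his dimension theorem and the Fourier decay proved in \cite{fourier}. We need neither result.

The proof of Theorem \ref{th:main} in \cite{shmerkin} uses the transversality method of \cite{polsim}. Jensen's formula shows that no relevant power series has double zeros at both $\gamma$ and $\lambda$. The series are then divided into two classes, and an energy integral is estimated for each, using transversality in one parameter and Solomyak's theorem in the other. The classical proofs of that theorem \cite{solomyak,simple} depend in turn on numerical intervals free of double zeros, and on convolution arguments to get beyond those intervals.

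Later proofs are based on entropy. B\'ar\'any, Rams and Simon \cite{brs} obtained the case $\gamma\le1/m$ from Hochman's theorem \cite{hochman}, and Rapaport \cite{rapaport1} removed this restriction. The formula is now known whenever neither coordinate system has exact overlaps. This is due to Rapaport and Ren \cite{rapren} for rational digits, and in general to Rapaport \cite{rapaport2}, who extends the argument of \cite{openai}. These results are much stronger than Theorem \ref{th:main}, but they rest on entropy increase theorems and the Ledrappier--Young formula.

Our proof of Theorem \ref{th:main} quotes only the energy criterion for Hausdorff dimension, and it needs no information on where double zeros lie. Here is the idea. Let $f$ be the difference of two independent copies of $X$, and let $q_k(x)$ be the exponential rate of the probability that $f(x),\ldots,f^{(k-1)}(x)$ all have size at most $x^N$. If $f^{(k)}(x)$ is not small, then $x$ is confined to a set of measure about $x^N$. If it is small, then an initial segment of $f$ has an approximate zero of order $k+1$, and the remaining digits are independent of that segment. This leads to
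\[
q_k(x)\le\max\{x,\,q_{k+1}(x)\}\quad\text{for almost every }x.
\]
For large $k$, compactness gives $q_k(x)\le1/m$, and therefore $q_1(x)\le\max\{x,1/m\}$. We run this argument once for $\lambda$, and once more for $\gamma$ with $\lambda$ fixed.

Several ingredients come from earlier work. Fixing one parameter with a good correlation bound and integrating in the other is Shmerkin's idea \cite{shmerkin}. Lemma \ref{lemma:split} is a variant of the submultiplicativity used by Peres and Solomyak \cite{lq}, and the compactness argument in Lemma \ref{lemma:high} appears in \cite[Section 5.4]{hochman}. Boxes adapted to the linear part are used in \cite{rapaport1}, and the corresponding correlation exponent in \cite{fengyi}. Michelen and Yakir \cite[Section 2]{michelenyakir} sort the zeros of a random series by their first nonvanishing derivative, to show that almost surely all zeros are simple. What appears to be new is the inequality between $q_k$ and $q_{k+1}$.

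Section \ref{sec:dim} contains the entire proof of Theorem \ref{th:main}. Theorem \ref{th:ac} is proved in Section \ref{sec:ac}, and Section \ref{sec:ext} records some variants.

\section{Hausdorff dimension}\label{sec:dim}

Let $\tilde X$ be an independent copy of $X$, and put $f=X-\tilde X$. The coefficients of $f$ are independent and identically distributed in $D-D$, and each vanishes with probability $1/m$. For $b<1$, each derivative of $f$ is bounded on $[0,b]$ by a deterministic constant.

We describe approximate zeros of $f$ by finite multisets $S$ of points of $(0,1)$. We write $|S|$ for the number of points counted with multiplicity, $k[x]$ for $k$ copies of $x$, and $S+T$ for the union with multiplicities added. The maximum norm is denoted by $\|\cdot\|$.

\begin{definition}
For a smooth function $h$ on $(0,1)$ and an integer $n$, let $\Pi_{S,n}h\in\mathbb{R}^{|S|}$ be the vector with entries
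\[
x^{-n}h^{(j)}(x),\qquad x\in S,\quad 0\le j<\text{the multiplicity of $x$ in $S$}.
\]
Set
\[
E_n(S)=\{\|\Pi_{S,n}f\|\le1\},\quad Q_n(S)=\pr(E_n(S)),\quad q(S)=\limsup_{n\to\infty}Q_n(S)^{1/n}.
\]
\end{definition}

For example, $E_n([\gamma]+[\lambda])$ is the event that $|f(\gamma)|\le\gamma^n$ and $|f(\lambda)|\le\lambda^n$, while $E_n(2[x])$ is the event that $|f(x)|,|f'(x)|\le x^n$. The empty multiset imposes no condition, so $q(\varnothing)=1$. Both $Q_n$ and $q$ are Borel functions of the points of $S$. By the Leibniz rule, there is $C=C(S)$ such that
\begin{equation}\label{eq:leibniz}
\|\Pi_{S,N+n}(z^nh)\|\le C(1+|n|)^{|S|}\,\|\Pi_{S,N}h\|\qquad(n,N\in\mathbb{Z}).
\end{equation}

The theorem will follow from two applications of the next proposition.

\begin{proposition}\label{prop:main}
Fix a multiset $S$. For almost every $x\in(0,1)$,
\[
q(S+[x])\le\max\{1/m,\ x\,q(S)\}.
\]
\end{proposition}

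Its proof uses two lemmas, which hold for all parameters. The first expresses the independence of the initial digits from the later ones.

\begin{lemma}\label{lemma:split}
For any multisets $S,T$ there is a constant $C$ such that
\[
\pr(E_n(T)\cap E_N(S))\le Cn^C\,Q_n(T)\,Q_{N-n}(S)\qquad(1\le n\le N).
\]
\end{lemma}

\textit{Proof}. If $Z=Y-\tilde Y$, where $Y,\tilde Y$ are independent and identically distributed in $\mathbb{R}^k$, then
\begin{equation}\label{eq:conc}
\pr(\|Z-y\|\le L)\le(5L)^k\,\pr(\|Z\|\le1)\qquad(y\in\mathbb{R}^k,\ L\ge1).
\end{equation}
To see this standard fact, let $\pi_v=\pr(\lfloor Y\rfloor=v)$ for $v\in\mathbb{Z}^k$. The event on the left allows at most $(2L+3)^k$ values $w$ of $\lfloor Y\rfloor-\lfloor\tilde Y\rfloor$. By Cauchy--Schwarz, each has probability $\sum_v\pi_v\pi_{v+w}\le\sum_v\pi_v^2\le\pr(\|Z\|\le1)$. Note that (\ref{eq:conc}) applies to every vector of the form $\Pi_{S,n}f$.

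Write $f=p+z^ng$ with $\deg p<n$. Then $g$ is independent of $p$ and has the law of $f$. By (\ref{eq:leibniz}), there is $L\ge1$, bounded by a polynomial in $n$, such that
\[
\|\Pi_{T,n}(z^ng)\|\le L\ \text{ always},\qquad\|\Pi_{S,N-n}(z^{-n}f)\|\le L\ \text{ on }E_N(S).
\]
The event $A=\{\|\Pi_{T,n}p\|\le2L\}$ depends only on $p$. By the first inequality,
\[
E_n(T)\subset A\subset\{\|\Pi_{T,n}f\|\le3L\},
\]
so (\ref{eq:conc}) gives $\pr(A)\le(15L)^{|T|}Q_n(T)$. By the second, on $E_N(S)$ the vector $\Pi_{S,N-n}g$ lies within $L$ of $-\Pi_{S,N-n}(z^{-n}p)$, so (\ref{eq:conc}) gives $\pr(E_N(S)\mid p)\le(5L)^{|S|}Q_{N-n}(S)$. The product of these two bounds is a bound for $\pr(A\cap E_N(S))$. $\blacksquare$

\medskip

The second lemma says that an approximate zero of high order forces the initial coefficients to vanish.

\begin{lemma}\label{lemma:high}
For every $x\in(0,1)$ there is $k\ge1$ such that $q(k[x])\le1/m$.
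\end{lemma}

\textit{Proof}. Let $\mb$ be the set of power series with coefficients in $D-D$ and nonzero constant term. It is compact in the product topology, and each map $g\mapsto g^{(j)}(x)$ is continuous on it. No member of $\mb$ vanishes to infinite order at $x$, so the closed sets $\{g\in\mb:\Pi_{k[x],0}\,g=0\}$ decrease to the empty set as $k\to\infty$. Hence there are $k$ and $c>0$ such that $\|\Pi_{k[x],0}\,g\|\ge c$ for all $g\in\mb$.

Suppose that $E_n(k[x])$ occurs and that $f=z^\ell g$, with $g\in\mb$ and $\ell\le n$. By (\ref{eq:leibniz}),
\[
c\,x^{-(n-\ell)}\le\|\Pi_{k[x],n-\ell}\,g\|\le C(1+n)^k,
\]
so $n-\ell=O(\log n)$. Thus on $E_n(k[x])$ the first $n-O(\log n)$ coefficients of $f$ vanish, and $Q_n(k[x])\le m^{-n+O(\log n)}$. $\blacksquare$

\medskip

\textit{Proof of Proposition \ref{prop:main}}. We may assume $x\notin S$. Put $q_k(x)=q(S+k[x])$. Since $q_k(x)\le q(k[x])$, Lemma \ref{lemma:high} gives $q_k(x)\le1/m$ for some $k=k(x)$. It therefore suffices to show that, for each $k\ge1$ and almost every $x$,
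\begin{equation}\label{eq:step}
q_k(x)\le\max\{q_{k+1}(x),\ x\,q(S)\}.
\end{equation}

Fix $k$ and rational numbers $0<a<b<1$ and $0<\varepsilon<1$. For $N\ge1$ let $n=\lceil\varepsilon N\rceil$, and for $x\in[a,b]$ let
\[
F_N(x)=E_N(S+k[x])\setminus E_n(S+(k+1)[x]).
\]
By Lemma \ref{lemma:split}, with a constant that may depend on $x$ but not on $N$,
\begin{equation}\label{eq:recursion}
Q_N(S+k[x])\le Cn^C\,Q_n(S+(k+1)[x])\,Q_{N-n}(S+k[x])+\pr(F_N(x)).
\end{equation}

As $n\le N$, the event $E_N(S+k[x])$ implies all the inequalities defining $E_n(S+(k+1)[x])$ except the one for $f^{(k)}(x)$. So on $F_N(x)$ we have
\begin{equation}\label{eq:simplezero}
|f^{(k-1)}(x)|\le b^N,\qquad|f^{(k)}(x)|>a^n.
\end{equation}
For each fixed $f$, the set of $x\in[a,b]$ satisfying (\ref{eq:simplezero}) has measure $O(b^Na^{-2n})$, uniformly in $f$. Indeed, let $B$ be a deterministic bound for $|f^{(k+1)}|$ on $[a,b]$, and cut $[a,b]$ into $O(a^{-n})$ intervals of length at most $a^n/(2B)$. If one of them contains such an $x$, then $|f^{(k)}|\ge a^n/2$ throughout it, so its part where $|f^{(k-1)}|\le b^N$ has length at most $4b^Na^{-n}$.

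Moreover, $F_N(x)$ is contained in $E_N(S)$, which does not depend on $x$. By Fubini's theorem,
\begin{equation}\label{eq:fubini}
\int_a^b\pr(F_N(x))\,dx=O\big(b^Na^{-2n}\,\pr(E_N(S))\big).
\end{equation}
Markov's inequality and the Borel--Cantelli lemma show that, for almost every $x\in[a,b]$, we have $\pr(F_N(x))\le N^2b^Na^{-2n}Q_N(S)$ for all large $N$. Taking $N$th roots in (\ref{eq:recursion}) and letting $N\to\infty$, we get
\[
q_k(x)\le\max\big\{q_{k+1}(x)^{\varepsilon}q_k(x)^{1-\varepsilon},\ b\,a^{-2\varepsilon}q(S)\big\}.
\]
If $q_k(x)>q_{k+1}(x)$, the first term is less than $q_k(x)$, and so $q_k(x)\le b\,a^{-2\varepsilon}q(S)$. Letting $\varepsilon\downarrow0$ and $b\downarrow x$ through the rationals proves (\ref{eq:step}). $\blacksquare$

\medskip

\textit{Proof of Theorem \ref{th:main}}. Let $s$ be the claimed dimension, so that $\gamma^s=\gamma/(m\lambda)$. The set $K_{\gamma,\lambda}$ is covered by $m^n$ rectangles of size $O(\gamma^n)\times O(\lambda^n)$, and hence by $O((m\lambda/\gamma)^n)=O(\gamma^{-sn})$ squares of side $\gamma^n$. Its upper box dimension is therefore at most $s$.

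Proposition \ref{prop:main} with $S=\varnothing$ gives $q([\lambda])\le\lambda$ for almost every $\lambda>1/m$. For each such $\lambda$, apply it again with $S=[\lambda]$. Since $\gamma\lambda<1/m$, Fubini's theorem shows that almost every pair in our region satisfies
\[
q([\lambda])\le\lambda,\qquad q([\gamma]+[\lambda])\le1/m.
\]
Fix such a pair and write $\mu=\mu_{\gamma,\lambda}$. Given $n\ge1$, choose $N\ge n$ with $\lambda^{N+1}<\gamma^n\le\lambda^N$. By Lemma \ref{lemma:split},
\begin{align*}
(\mu\times\mu)\{(u,v):|u-v|\le\gamma^n\}&\le\pr\big(E_n([\gamma]+[\lambda])\cap E_N([\lambda])\big)\\
&\le e^{o(n)}\,m^{-n}\lambda^{N-n}=e^{o(n)}\gamma^{sn}.
\end{align*}
It follows that, for $0<t<s$,
\[
\iint|u-v|^{-t}\,d\mu(u)\,d\mu(v)\le\gamma^{-t}+\sum_{n\ge1}\gamma^{-(n+1)t}e^{o(n)}\gamma^{sn}<\infty.
\]
A set that carries a probability measure for which this integral is finite has Hausdorff dimension at least $t$ \cite[Theorem 4.13]{falconerbook}. Hence $\dim_H(K_{\gamma,\lambda})\ge s$. $\blacksquare$

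\section{Positive Lebesgue measure}\label{sec:ac}

To obtain a density, we must remove the factors $e^{o(n)}$ hidden in the definition of $q$. The following version of Proposition \ref{prop:main} does so.

\begin{proposition}\label{prop:ac}
Suppose that $Q_N(S)=O(\sigma^N)$ for some $\sigma>0$. Then for almost every $x\in(0,1)$ with $x\sigma>1/m$,
\[
\liminf_{N\to\infty}\,(x\sigma)^{-N}Q_N(S+[x])<\infty.
\]
\end{proposition}

We first show that approximate double zeros have a rate strictly below $x\sigma$. The reason is that $f$ stays small on a long interval around such a zero. Lebesgue measure on the line is denoted by $\leb$.

\begin{lemma}\label{lemma:gain}
With $S$ and $\sigma$ as above, for almost every $x$ with $x\sigma>1/m$,
\[
q(S+2[x])\le\max\{1/m,\ x^{3/2}\sigma\}<x\sigma.
\]
\end{lemma}

\textit{Proof}. Fix rationals $0<a<b<1$ with $a\sigma>1/m$. For $M\in\mathbb{N}$ let
\begin{align*}
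G_M&=\{y\in(a,b)\setminus S:\ Q_N(S+[y])\le M(b\sigma)^N\text{ for all }N\ge1\},\\
G_M'&=\{x\in G_M:\ \leb(G_M\cap[x-r,x+r])\ge r/M\text{ for all }0<r\le1\}.
\end{align*}
By Proposition \ref{prop:main}, the sets $G_M$ increase to a set of full measure in $(a,b)$. By the Lebesgue density theorem, so do the sets $G_M'$. Fix $M$.

Suppose that $x\in G_M'$ and that $E_N(S+2[x])$ occurs. If $y\in[a,b]$ and $|y-x|\le a^{N/2}$, then Taylor's formula gives $|f(y)|=O(x^N)$. Also $(x/y)^N\le(1+a^{N/2}/a)^N=O(1)$. Thus $|f(y)|\le Ly^N$, where $L\ge1$ depends only on $a$, $b$ and $D$. Consequently $E_N(S+2[x])$ is contained in the event
\[
H_N=\Big\{\leb\{y\in G_M:\|\Pi_{S+[y],N}f\|\le L\}\ge a^{N/2}/M\Big\},
\]
which does not depend on $x$. By (\ref{eq:conc}) and the definition of $G_M$, the measure appearing here has expectation $O((b\sigma)^N)$. Markov's inequality gives $\pr(H_N)=O((b\sigma/\sqrt a)^N)$.

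Return now to the proof of Proposition \ref{prop:main}, with $k\ge2$. For $x\in G_M'$ we have $F_N(x)\subset H_N$. So (\ref{eq:fubini}) holds with the integral taken over $G_M'$ and with $H_N$ in place of $E_N(S)$. The argument following (\ref{eq:fubini}) then gives, on letting $\varepsilon\downarrow0$,
\[
q_k(x)\le\max\{q_{k+1}(x),\ b^2\sigma/\sqrt a\}\qquad(k\ge2)
\]
for almost every $x\in G_M'$. By Lemma \ref{lemma:high}, $q_2(x)\le\max\{1/m,b^2\sigma/\sqrt a\}$ for these $x$. Finally let $M\to\infty$, and then let $a$ and $b$ tend to $x$. $\blacksquare$

\medskip

\textit{Proof of Proposition \ref{prop:ac}}. Fix $0<a<b<1$ with $a\sigma>1/m$. Let $W_n$ be the set of $x\in[a,b]\setminus S$ such that
\[
\pr\big(E_n(S+2[x])\cap E_N(S+[x])\big)\le\tfrac12(x\sigma)^n\,Q_{N-n}(S+[x])\quad\text{for all }N\ge n.
\]
By Lemmas \ref{lemma:split} and \ref{lemma:gain}, almost every $x\in[a,b]$ belongs to some $W_n$. Fix $n$. By Fatou's lemma, it is enough to show that the numbers
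\[
I_N=\int_{W_n}(x\sigma)^{-N}Q_N(S+[x])\,dx
\]
are bounded. Put $\delta=a^n$ and $U_N(f)=\{x\in[a,b]:|f(x)|\le x^N,\ |f'(x)|>\delta\}$. If $E_N(S+[x])$ occurs and $E_n(S+2[x])$ does not, then $E_N(S)$ occurs and $x\in U_N(f)$. Hence, for $N\ge n$,
\[
I_N\le\tfrac12I_{N-n}+\sigma^{-N}Q_N(S)\,\sup_f\int_{U_N(f)}x^{-N}dx.
\]

As before, cut $[a,b]$ into $O(1/\delta)$ intervals so short that $|f'|\ge\delta/2$ on each one that meets $U_N(f)$. Let $\alpha\le\beta$ be the infimum and supremum of $U_N(f)$ in such an interval. The mean value theorem gives $\beta-\alpha\le4\beta^N/\delta$, so this interval contributes at most
\[
\frac4\delta\Big(\frac\beta\alpha\Big)^N\le\frac4\delta\Big(1+\frac{4b^N}{a\delta}\Big)^N
\]
to the integral. This is bounded independently of $N$ and $f$. Thus $I_N\le\frac12I_{N-n}+O(1)$, and the sequence $I_N$ is bounded. $\blacksquare$

\medskip

We also need a familiar criterion for square integrability.

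\begin{lemma}\label{lemma:l2}
Let $S$ consist of distinct points $x_1,\ldots,x_k$ with product $\sigma$, and let $\mu$ be the law of $(X(x_1),\ldots,X(x_k))$. If $\liminf_N\sigma^{-N}Q_N(S)<\infty$, then $\mu$ has a density in $L^2$ and $Q_N(S)=O(\sigma^N)$.
\end{lemma}

\textit{Proof}. Partition $\mathbb{R}^k$ into boxes $R$ with sides $x_1^N,\ldots,x_k^N$, and let $\rho_N$ be the function equal to $\sigma^{-N}\mu(R)$ on $R$. Then
\[
\|\rho_N\|_2^2=\sigma^{-N}\sum_R\mu(R)^2\le\sigma^{-N}Q_N(S).
\]
So a subsequence of $\rho_N$ has a weak limit $\rho$ in $L^2$. The measures with densities $\rho_N$ converge weakly to $\mu$, so $\rho$ is the density of $\mu$. By Cauchy--Schwarz, the difference of two independent samples from $\mu$ has a density bounded by $\|\rho\|_2^2$. Hence $Q_N(S)\le2^k\|\rho\|_2^2\,\sigma^N$. $\blacksquare$

\medskip

\textit{Proof of Theorem \ref{th:ac}}. Apply Proposition \ref{prop:ac} with $S=\varnothing$ and $\sigma=1$. By Lemma \ref{lemma:l2}, for almost every $\lambda>1/m$ the measure $\nu_\lambda$ has an $L^2$ density and $Q_N([\lambda])=O(\lambda^N)$. (For two digits, this reproves Solomyak's theorem.) For each such $\lambda$, apply the proposition with $S=[\lambda]$ and $\sigma=\lambda$. Fubini's theorem and Lemma \ref{lemma:l2} give the first assertion.

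The second follows by the usual convolution argument, as in \cite{shmerkin}. Separating the even and odd terms of $X$ shows that $\mu_{\gamma,\lambda}$ is the convolution of $\mu_{\gamma^2,\lambda^2}$ with its image under $(u,v)\mapsto(\gamma u,\lambda v)$. For almost every pair with $(\gamma\lambda)^2>1/m$ both factors have $L^2$ densities, and the convolution of two $L^2$ functions is continuous. $\blacksquare$

\section{Extensions and remarks}\label{sec:ext}

\subsection{Unequal weights}

Suppose that the digit $d_i$ is chosen with probability $p_i>0$. In the two propositions, equality of the weights was used only through Lemma \ref{lemma:high}, where $1/m$ is the probability that a coefficient of $f$ vanishes. They therefore hold with $\sum_ip_i^2$ in place of $1/m$. In particular, the weighted self-affine measure has an $L^2$ density for almost every pair with $\gamma\lambda>\sum_ip_i^2$. The analogous statement on the line is known, with an exceptional set of dimension zero, from \cite{shmerkinlq}.

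\subsection{Higher dimensions}

Proposition \ref{prop:ac} and Lemma \ref{lemma:l2} can be applied $k$ times, adding one point to $S$ each time. This shows that the law of $(X(x_1),\ldots,X(x_k))$ has an $L^2$ density for almost every $(x_1,\ldots,x_k)\in(0,1)^k$ with $x_1\cdots x_k>1/m$.

\subsection{The set of exceptions}

Exceptional parameters do exist: both Pisot numbers and exact overlaps produce them \cite{prurb,shmerkin}. In the proof of Theorem \ref{th:main} they are discarded when the Borel--Cantelli lemma is applied to (\ref{eq:fubini}). The argument thus does not decide whether a given pair is exceptional. For explicit sufficient conditions, see \cite{rapaport1,rapaport2,rapren}.

\end{document}
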